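\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Degrees of contracting maps on enlargeable manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The definitions of enlargeability and of hypersphericity ask for strongly contracting maps of nonzero degree to the sphere. We prove that, in every dimension $n\geq 4$, both notions become strictly stronger if the degree is required to be one. This answers a question of Dranishnikov. We also show that no bound on the degree can be imposed. There is a closed enlargeable manifold with nilpotent fundamental group for which the least nonzero degree of an $\epsilon$-Lipschitz map, taken over all coverings, lies between constant multiples of $\epsilon^{-1}$ and $\epsilon^{-6}$. There is also a closed manifold with hyperspherical universal covering on which the least nonzero degree grows exponentially in $1/\epsilon$.
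\end{abstract}

\maketitle

\section{Introduction}
Many obstructions to positive scalar curvature say that a manifold with such a metric cannot have large coverings. The first precise notion of this kind is enlargeability, due to Gromov and Lawson~\cite{GL80,GL83}. It measures the size of a covering by means of contracting maps to the sphere. The index theoretic argument only needs these maps to have nonzero degree. In the basic examples, such as manifolds of nonpositive sectional curvature, the degree can be taken to be one. Accordingly, one finds a rational and an integral version of the definition.

The purpose of this paper is to compare the two. We first fix the terminology. Let $S^n\subset\RR^{n+1}$ be the unit sphere. A map from a metric space to $S^n$ is called \emph{$\epsilon$-admissible} if it is $\epsilon$-Lipschitz and constant outside a compact set. Coverings always carry the lifted metric.

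\begin{definition}
Let $M$ be a closed connected oriented Riemannian $n$-manifold. Denote by $D_\epsilon(M)\subset\ZZ$ the set of degrees of all $\epsilon$-admissible maps $\bar M\to S^n$, where $\bar M$ runs through the connected coverings of $M$. Denote by $\widetilde D_\epsilon(M)\subset D_\epsilon(M)$ the set of degrees of such maps on the universal covering $\widetilde M$.
\begin{itemize}
\item $M$ is \emph{enlargeable} if $D_\epsilon(M)\neq\{0\}$ for all $\epsilon>0$, and \emph{$\ZZ$-enlargeable} if $1\in D_\epsilon(M)$ for all $\epsilon>0$.
\item $\widetilde M$ is \emph{hyperspherical} if $\widetilde D_\epsilon(M)\neq\{0\}$ for all $\epsilon>0$, and \emph{$\ZZ$-hyperspherical} if $1\in\widetilde D_\epsilon(M)$ for all $\epsilon>0$.
\end{itemize}
If $M$ is enlargeable, we write $d_\epsilon(M)$ for the least positive element of $D_\epsilon(M)$.
\end{definition}

\begin{remark}\label{R:subgroup}
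These four properties do not depend on the metric. Composing with a reflection of $S^n$ shows that both sets of degrees are symmetric about $0$. If $\pi_1(M)$ is infinite, then $\widetilde D_\epsilon(M)$ is a subgroup of $\ZZ$. Indeed, after a rotation two admissible maps have the same value at infinity, and after a deck transformation they have disjoint supports. They can then be pasted together.
\end{remark}

The rational notions depend only on homological data.

\begin{theorem}[Brunnbauer--Hanke, \cite{BH}]
Let $u\colon M\to B\pi_1(M)$ classify the universal covering. Whether $M$ is enlargeable, and whether $\widetilde M$ is hyperspherical, depends only on the group $\pi_1(M)$ and the class $u_*[M]\in H_n(B\pi_1(M);\QQ)$.
\end{theorem}

For some other notions of largeness, the coefficients are known to matter. Dranishnikov, Ferry and Weinberger~\cite{DFW} constructed uniformly contractible metrics on Euclidean space which are not hypereuclidean modulo a given integer. These metrics do not come from closed manifolds. Marcinkowski~\cite{Ma} found closed manifolds which are macroscopically large over $\ZZ$ but rationally inessential, and hence not enlargeable. In a recent survey, Dranishnikov~\cite[Theorem~2.21 and Section~2.9]{Dr} collects the implications between the various notions and the known counterexamples to their converses. He leaves the following two cases open.

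\begin{question}[Dranishnikov]\label{Q:main}
Is there an enlargeable manifold which is not $\ZZ$-enlargeable? Is there a closed manifold whose universal covering is hyperspherical but not $\ZZ$-hyperspherical?
\end{question}

Our first theorem answers both questions with a single manifold.

\begin{theorem}\label{T:Steenrod}
Let $n\geq 4$ and let $p$ be a prime. There is a closed spin $n$-manifold $M$ such that
\[
 D_\epsilon(M)\ =\ \widetilde D_\epsilon(M)\ =\ p\ZZ
\]
for all sufficiently small $\epsilon>0$. In particular, $\widetilde M$ is hyperspherical but $M$ is not $\ZZ$-enlargeable. Moreover, $\pi=\pi_1(M)$ has a finite classifying space, and some class in $H^n_c(E\pi;\ZZ)$ takes the value $1$ on the fundamental class of $\widetilde M$.
\end{theorem}

\begin{remark}
Without the last sentence, the theorem has a much easier proof: it suffices to make $u_*[M]$ divisible by $p$, see Example~\ref{X:divisible}. The last sentence excludes any explanation of this kind. It implies that the fundamental class of $\widetilde M$ is nonzero in the locally finite homology of $E\pi$ with coefficients in every nonzero ring. The obstruction comes instead from a Steenrod operation.
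\end{remark}

\begin{remark}
In~\cite{Dr}, the question is phrased in terms of classes of universal coverings. This makes no difference. For a generic metric on $M$, every isometry of $\widetilde M$ is a deck transformation, by~\cite[Proposition~1]{Su}. Every closed manifold with universal covering isometric to $\widetilde M$ then covers $M$, and so it is not $\ZZ$-enlargeable either.
\end{remark}

In Theorem~\ref{T:Steenrod}, one degree still works at all scales. One may hope that this is always so, in which case the rational and the integral notion would differ only by a fixed denominator. The next two theorems show that this fails for both notions.

\begin{theorem}\label{T:nilpotent}
For every $n\geq 4$ there is a closed enlargeable spin $n$-manifold $M$ with torsion-free nilpotent fundamental group such that
\[
 c\,\epsilon^{-1}\ \leq\ d_\epsilon(M)\ \leq\ C\,\epsilon^{-6}
\]
for some constants $c,C>0$ and all sufficiently small $\epsilon>0$. The upper bound is obtained on finite coverings.
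\end{theorem}

\begin{theorem}\label{T:exponential}
Let $n\geq 4$ and let $p\geq n$ be a prime. There is a closed spin $n$-manifold $M$ with metabelian fundamental group such that
\[
 \widetilde D_\epsilon(M)\ =\ p^{m(\epsilon)}\ZZ\,,\qquad c\,\epsilon^{-1}\ \leq\ m(\epsilon)\ \leq\ C\,\epsilon^{-1}\,,
\]
for some constants $c,C>0$ and all sufficiently small $\epsilon>0$.
\end{theorem}

\begin{remark}
We do not determine the exact growth rate in Theorem~\ref{T:nilpotent}. We also do not know whether $d_\epsilon(M)$ can be unbounded when $\widetilde M$ is hyperspherical. Finally, our manifolds are constructed by surgery, and we say nothing about the variant of Question~\ref{Q:main} for aspherical manifolds.
\end{remark}

Here is the plan of the paper. Section~\ref{S:homology} explains how to compute degrees on any complex which carries the class $u_*[M]$. In Section~\ref{S:Steenrod} we apply this to a nonpositively curved cube complex and prove Theorem~\ref{T:Steenrod}. In Section~\ref{S:nilpotent} we study a torus inside a nilmanifold and prove Theorem~\ref{T:nilpotent}. Section~\ref{S:exponential} treats affine groups over function rings and contains the proof of Theorem~\ref{T:exponential}.

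\section{\bf Contracting maps and homology classes}\label{S:homology}
We need a form of the homological invariance of Brunnbauer and Hanke~\cite{BH} which keeps track of degrees and of Lipschitz constants. We set up the notation in Subsection~\ref{SS:degree} and give a direct proof in Subsection~\ref{SS:interpolation}. The manifolds are constructed in Subsection~\ref{SS:surgery}.

Throughout, $\pi$ is a group with a fixed finite symmetric generating set and word length $|\cdot|$. We fix a point $*\in S^n$ and the positive generator $\omega\in H^n(S^n,*;\ZZ)$. A map or homotopy is \emph{compactly supported} if it equals $*$ outside a compact set. After a rotation of $S^n$, every admissible map is compactly supported.

\subsection{The degree on a homology class}\label{SS:degree}
Let $X$ be a finite complex with a principal $\pi$-bundle $X_\pi\to X$, on which $\pi$ acts from the left. If $\pi_1(X)=\pi$, we use the universal covering. For a subgroup $\Lambda\subset\pi$, put $X_\Lambda=\Lambda\backslash X_\pi$ and let $\rho\colon X_\Lambda\to X$ be the projection. Summing a cochain over all lifts of a cell defines the transfer
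\[
 \rho_!\colon H^*_c(X_\Lambda)\longrightarrow H^*(X)\,.
\]
For $x\in H_n(X;\ZZ)$ and a compactly supported map $F\colon X_\Lambda\to S^n$, define
\[
 \deg(F;x)\ :=\ \langle\rho_!F^*\omega,x\rangle\ \in\ \ZZ\,.
\]
This is the value of $F^*\omega$ on the full preimage of a cycle representing $x$. It is invariant under compactly supported homotopies and natural with respect to bundle maps. If $x$ is the fundamental class of a manifold, it is the usual degree.

\subsection{Interpolation}\label{SS:interpolation}
A map $h\colon\pi\to S^n$ is called a \emph{$(\Lambda,\delta)$-map} if it is left $\Lambda$-invariant, equals $*$ outside finitely many cosets $\Lambda\gamma$, and satisfies
\[
 |h(\gamma s)-h(\gamma)|\ \leq\ \delta
\]
for all $\gamma\in\pi$ and all generators $s$.

Choose a continuous function $\varphi\colon X_\pi\to[0,1]$ with compact support such that $\sum_{\gamma}\varphi(\gamma^{-1}y)=1$ for all $y$. There is a number $\ell$ such that $|\gamma|\leq\ell$ whenever $\gamma\supp\varphi$ meets $\supp\varphi$. For a $(\Lambda,\delta)$-map $h$, put
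\begin{equation}\label{E:interpolation}
 H(y)\ =\ \sum_{\gamma\in\pi}\varphi(\gamma^{-1}y)\,h(\gamma)\ \in\ \RR^{n+1}\,.
\end{equation}
If $y\in\gamma\supp\varphi$, then $|H(y)-h(\gamma)|\leq\ell\delta$. We always assume $\ell\delta\leq 1/2$, so that $|H|\geq 1/2$. The map $H/|H|$ is $\Lambda$-invariant and descends to a compactly supported map
\[
 h_X\colon X_\Lambda\longrightarrow S^n\,.
\]
Two choices $\varphi$ and $\varphi'$ are joined by the path $(1-t)\varphi+t\varphi'$. They therefore give homotopic maps $h_X$ once $\delta$ is small. Here and below, neither the constants nor the meaning of ``small'' depend on $\Lambda$.

\begin{lemma}\label{L:interpolation}
Let $X$ be a closed connected Riemannian manifold or a finite connected Euclidean cube complex, with $\pi_1(X)=\pi$. Choose $\varphi$ smooth in the first case and Lipschitz in the second, and fix $o\in X_\pi$. There is a constant $C$ such that the following holds for small $\delta$.
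\begin{enumerate}
\item If $h$ is a $(\Lambda,\delta)$-map, then $h_X$ is $C\delta$-admissible. It is smooth in the first case.
\item If $F\colon X_\Lambda\to S^n$ is compactly supported and $\delta$-Lipschitz, then $h(\gamma)=F(\Lambda\gamma o)$ is a $(\Lambda,C\delta)$-map. There is a compactly supported homotopy from $h_X$ to $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near a point of $\gamma_0\supp\varphi$, write
\[
 H(y)-h(\gamma_0)\ =\ \sum_{|\gamma_0^{-1}\gamma|\leq\ell}\varphi(\gamma^{-1}y)\,\big(h(\gamma)-h(\gamma_0)\big)\,.
\]
The number of terms is bounded, and each of them is $\Lip(\varphi)\ell\delta$-Lipschitz. Since $|H|\geq 1/2$ and $X_\pi$ is a length space, Part~(a) follows.

In Part~(b), we have $|h(\gamma s)-h(\gamma)|\leq\delta\, d(o,so)$, and only finitely many of the points $\Lambda\gamma o$ lie in the support of $F$. Moreover,
\[
 |H(y)-F(\Lambda y)|\ \leq\ \delta\max_{y'\in\supp\varphi}d(o,y')\ <\ 1
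\]
for small $\delta$. The homotopy is obtained by normalizing the segment from $H$ to $F$.
\end{proof}

\begin{lemma}\label{L:invariance}
Let $X$ and $X'$ be finite complexes with principal $\pi$-bundles. Suppose that $x\in H_n(X;\ZZ)$ and $x'\in H_n(X';\ZZ)$ have the same image in $H_n(B\pi;\ZZ)$. Then $\deg(h_X;x)=\deg(h_{X'};x')$ for every $(\Lambda,\delta)$-map $h$ with $\delta$ small.
\end{lemma}

\begin{proof}
Choose a finite subcomplex $Z\subset B\pi$ which contains the images of $X$ and $X'$, and in which $x$ and $x'$ have the same image $z$. A function $\varphi$ for $Z$ pulls back to such functions for $X$ and $X'$. With these choices, $h_X$ and $h_{X'}$ are pullbacks of $h_Z$, so both degrees equal $\deg(h_Z;z)$. For small $\delta$, the choices do not affect the degrees.
\end{proof}

Applying Lemma~\ref{L:interpolation} to both spaces and comparing degrees by Lemma~\ref{L:invariance}, we obtain the following.

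\begin{corollary}\label{C:transfer}
Let $M$ be a closed connected oriented Riemannian $n$-manifold with $\pi_1(M)=\pi$. Let $X$ be as in Lemma~\ref{L:interpolation}, and let $x\in H_n(X;\ZZ)$ have the same image in $H_n(B\pi;\ZZ)$ as $[M]$. There is a constant $C$ such that the following holds for all $\Lambda\subset\pi$ and all small $\epsilon$.
\begin{enumerate}
\item For every $\epsilon$-admissible $f\colon M_\Lambda\to S^n$ there is a $C\epsilon$-admissible $F\colon X_\Lambda\to S^n$ with $\deg(F;x)=\deg(f)$. It is smooth if $X$ is a Riemannian manifold.
\item For every $\epsilon$-admissible $F\colon X_\Lambda\to S^n$ there is a smooth $C\epsilon$-admissible $f\colon M_\Lambda\to S^n$ with $\deg(f)=\deg(F;x)$.
\end{enumerate}
\end{corollary}

\subsection{Surgery on tori}\label{SS:surgery}
All our examples come from the following standard construction.

\begin{lemma}\label{L:surgery}
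Let $\pi$ be finitely presented and let $n\geq 4$. Suppose that $x\in H_n(B\pi;\ZZ)$ is an integral linear combination of images of $[T^n]$ under maps $T^n\to B\pi$. Then there is a closed connected spin $n$-manifold $M$ with $\pi_1(M)=\pi$ and $u_*[M]=x$.
\end{lemma}

\begin{proof}
The class $x$ is represented by a connected sum of suitably oriented tori. Add summands $S^1\times S^{n-1}$, mapped to loops in $B\pi$, until the map is surjective on fundamental groups. Since $\pi$ is finitely presented, the kernel is normally generated by finitely many disjoint embedded circles. Perform surgery on them, with framings for which a given spin structure extends over the trace. As $n\geq 4$, the result has fundamental group $\pi$. The map to $B\pi$ extends over the trace, so the homology class is unchanged.
\end{proof}

\begin{example}\label{X:divisible}
Take $\pi=\ZZ^n$, $X=T^n$ and $x=d\,[T^n]$ with $d\geq 2$. Every number $\deg(F;x)$ is divisible by $d$. On the other hand, $\RR^n$ has $\epsilon$-admissible maps of degree one for all $\epsilon$. By Corollary~\ref{C:transfer} and Remark~\ref{R:subgroup}, the manifold of Lemma~\ref{L:surgery} satisfies $D_\epsilon(M)=\widetilde D_\epsilon(M)=d\ZZ$ for small $\epsilon$.
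\end{example}

\section{\bf An obstruction from Steenrod operations}\label{S:Steenrod}
We now turn to Theorem~\ref{T:Steenrod}. We use the cube complexes associated with right-angled Coxeter groups, which also underlie the examples of Marcinkowski~\cite{Ma}. Let $\calP$ denote the reduced power $P^1$ if $p$ is odd, and $Sq^2$ if $p=2$. It is a stable operation of degree $2p-2$ on cohomology with coefficients in $\FF_p$.

\subsection{The complex and the homology class}
Recall that $\pi_{2p}(S^3)$ contains an element of order $p$ in whose mapping cone $\calP$ is nonzero on the bottom class; see~\cite{To}. For $p=2$, it is the suspended Hopf map. Let $\alpha\in\pi_{n+2p-4}(S^{n-1})$ be its $(n-4)$-fold suspension.

Triangulate $S^{n-1}$ as the boundary $S$ of the cross-polytope, and choose a finite simplicial complex $L_0\supset S$ which is homotopy equivalent, relative to $S$, to the mapping cone of $\alpha$. Let $L$ be the barycentric subdivision of $L_0$ relative to $S$. A simplex of $L$ is spanned by a possibly empty simplex $\tau$ of $S$ and the barycenters of a chain $\sigma_1\subset\dots\subset\sigma_k$ of simplices which are not in $S$ and contain $\tau$. Since $S$ is a flag complex, this description shows that $L$ is a flag complex.

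The suspension $\Sigma L$ is homotopy equivalent to $S^n\cup_{\Sigma\alpha}e^{n+2p-2}$. Hence $H_n(\Sigma L;\ZZ)$ is infinite cyclic, generated by $\iota=[\Sigma S]$, and the following holds.
\begin{itemize}
\item The operation $\calP$ is injective on $H^n(\Sigma L;\FF_p)$.
\item There is a map $g\colon\Sigma L\to S^n$ with $\langle g^*\omega,\iota\rangle=p$.
\end{itemize}
The second property holds because the composition of the suspension $\Sigma\alpha$ with a self-map of $S^n$ of degree $p$ is $p\,\Sigma\alpha=0$.

Let $V$ be the vertex set of $L$. Let $X\subset[-1,1]^V$ be the union of all faces whose set of free coordinates is empty or a simplex of $L$. This is a finite connected cube complex, and the link of each vertex is $L$. By Gromov's flag criterion, its universal covering $\widetilde X$ is CAT(0); see~\cite[Section~1.2]{Da}. Thus $X=B\pi$ for $\pi=\pi_1(X)$.

Put $o=(1,\dots,1)$ and let $Q\subset X$ be the subcomplex on which some coordinate equals $-1$. The cubes containing $o$ form a cone on $L$, and $X/Q\cong\Sigma L$. Let $q\colon X\to X/Q$ be the projection.

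For $v\in V$, let $r_v\colon X\to X$ be the cellular map which replaces the $v$-th coordinate by $-1$. These maps commute. On cellular chains, define
\[
 E\ :=\ \prod_{v\in V}\big(1-(r_v)_\#\big)\,.
\]
Every cell of $Q$ is fixed by some $r_v$, so $E$ vanishes on $C_*(Q)$. Hence $E=j\circ q_\#$ for a chain map $j\colon C_*(X,Q)\to C_*(X)$. Each $r_v$ has image in $Q$, so $q_\#E=q_\#$. Therefore $q_\#\circ j$ is the identity. This is the top summand in the stable splitting of Bahri, Bendersky, Cohen and Gitler~\cite{BBCG}. We set
\[
 x\ :=\ j_*\iota\ \in\ H_n(X;\ZZ)\,,\qquad\text{so that}\qquad q_*x=\iota\,.
\]

\begin{lemma}\label{L:divisible}
For every covering $\rho\colon X_\Lambda\to X$ and every compactly supported continuous map $F\colon X_\Lambda\to S^n$, the number $\deg(F;x)$ is divisible by $p$.
\end{lemma}

\begin{proof}
We use coefficients in $\FF_p$. First, $\rho_!$ commutes with $\calP$. This is well known for finite coverings~\cite{KP}, and the argument in general is as follows. A given class in $H^*_c(X_\Lambda)$ comes from a relatively compact open set $U$. Choose an embedding $e\colon\overline U\to\RR^N$. For a small open ball $B\subset\RR^N$ about $0$, the map
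\[
 U\times B\longrightarrow X\times\RR^N\,,\qquad (y,w)\longmapsto\big(\rho(y),e(y)+w\big)
\]
is an open embedding. Up to suspension isomorphisms, $\rho_!$ is extension by zero along this embedding. So it commutes with all stable operations.

Put $\xi=\rho_!F^*\omega$. Since $\calP\omega=0$, we get $\calP\xi=0$. The endomorphism $E^*=q^*j^*$ is an integral combination of homomorphisms induced by self-maps of $X$, so it commutes with $\calP$ as well. Thus
\[
 q^*\calP j^*\xi\ =\ \calP E^*\xi\ =\ E^*\calP\xi\ =\ 0\,.
\]
The map $q^*$ is injective, and so is $\calP$ on $H^n(\Sigma L;\FF_p)$. Hence $j^*\xi=0$, and $\langle\xi,x\rangle=\langle j^*\xi,\iota\rangle=0$ in $\FF_p$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Steenrod}}
Consider the faces of $X$ whose free coordinates span a simplex of $S$, and whose coordinates outside $S$ all equal $1$. Their union is a product of $n$ boundaries of squares, hence a torus $T^n$. With a suitable orientation, $q_*[T^n]=\iota$. So $x=E_*[T^n]$ is an integral combination of images of $[T^n]$. Let $M$ be the manifold given by Lemma~\ref{L:surgery}. By Lemma~\ref{L:divisible} and Corollary~\ref{C:transfer}(a), we have $D_\epsilon(M)\subset p\ZZ$ for small $\epsilon$.

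Choose a lift $\tilde o\in\widetilde X$ of $o$. Collapsing the complement of the open star of $\tilde o$ gives a map $\kappa\colon\widetilde X\to X/Q\cong\Sigma L$ which is constant outside a compact set. It sends the full preimage of $x$ to $q_*x=\iota$. Hence the pullback under $\kappa$ of the class in $H^n(\Sigma L;\ZZ)$ dual to $\iota$ takes the value $1$ on the fundamental class of $\widetilde M$. This proves the last assertion of the theorem.

After a homotopy of $g$, we may assume that $F=g\circ\kappa$ is compactly supported and Lipschitz. It satisfies $\deg(F;x)=p$. For $0<t\leq1$, let $c_t\colon\widetilde X\to\widetilde X$ send $y$ to the point at distance $t\,d(\tilde o,y)$ from $\tilde o$ on the geodesic from $\tilde o$ to $y$. By the CAT(0) inequality, $c_t$ is $t$-Lipschitz. The maps $F\circ c_s$, for $t\leq s\leq 1$, form a compactly supported homotopy. So $F\circ c_t$ is $t\Lip(F)$-admissible and $\deg(F\circ c_t;x)=p$.

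By Corollary~\ref{C:transfer}(b), it follows that $p\in\widetilde D_\epsilon(M)$ for every $\epsilon>0$. With Remark~\ref{R:subgroup}, we conclude that $p\ZZ\subset\widetilde D_\epsilon(M)\subset D_\epsilon(M)\subset p\ZZ$ for small $\epsilon$.
\hfill$\square$

\section{\bf Unbounded degrees on arbitrary coverings}\label{S:nilpotent}
The goal of this section is Theorem~\ref{T:nilpotent}. The lower bound rests on a homology class of a nilmanifold which is represented by many different tori. They force a covering with a map of small degree to be foliated by circles of small diameter.

\subsection{A nilmanifold}
Let $G$ be the set of triples $(a,B,z)$, where $a,z\in\RR^2$ and $B$ is a real symmetric $2\times 2$ matrix, with the product
\[
 (a,B,z)\,(a',B',z')\ =\ (a+a',\,B+B',\,z+z'+Ba')\,.
\]
This is a simply connected two-step nilpotent Lie group, with commutators
\begin{equation}\label{E:commutator}
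 \big[(a,B,z),(a',B',z')\big]\ =\ (0,\,0,\,Ba'-B'a)\,.
\end{equation}
The triples with integer entries form a cocompact lattice $\Gamma$. Put
\[
 Y=\Gamma\backslash G\,,\qquad X=Y\times T^{n-2}\,,\qquad \pi=\Gamma\times\ZZ^{n-2}\,,
\]
so that $X=B\pi$. The components of $da$, $dB$ and $\theta=dz-B\,da$ are left invariant. Together with the coordinate forms of $\RR^{n-2}$, they form a coframe, which we declare to be orthonormal.

Let $e_1,e_2$ be the standard basis of $\ZZ^2$ and let $E_{ij}$ be the matrix units. For $a,z\in\ZZ^2$, let $T_{a,z}\colon T^2\to Y$ be the map induced by $(s,t)\mapsto(sa,0,tz)$. Define
\[
 \tau\ :=\ [T_{e_1,e_1}]\in H_2(Y;\ZZ)\,,\qquad x\ :=\ \tau\times[T^{n-2}]\in H_n(X;\ZZ)\,.
\]

\begin{lemma}\label{L:tori}
The class $\tau$ has infinite order, and $[T_{a,z}]=\langle a,z\rangle\,\tau$ for all $a,z\in\ZZ^2$.
\end{lemma}

\begin{proof}
Since $B$ is symmetric, the left invariant form $\sum_i da_i\wedge\theta_i$ equals $\sum_i da_i\wedge dz_i$. So it is closed. Its integral over $\tau$ is $1$, which proves the first claim.

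The elements $\alpha_i=(e_i,0,0)$ and $\zeta_i=(0,0,e_i)$ form a basis of a normal subgroup $N\cong\ZZ^4$ of $\Gamma$. Conjugation by $(0,B,0)$ acts on $N$ by $(a,0,z)\mapsto(a,0,z+Ba)$, and it acts trivially on $H_2(\Gamma)$. Write $\sim$ for equality of the images in $H_2(\Gamma)$ of elements of $H_2(N)=N\wedge N$.

Applying $B=E_{11}$ to $\alpha_1\wedge\zeta_2$ gives $\zeta_1\wedge\zeta_2\sim0$. Applying $B=E_{11}$, $B=E_{22}$ and $B=E_{12}+E_{21}$ to $\alpha_1\wedge\alpha_2$ then gives
\[
 \alpha_2\wedge\zeta_1\sim 0\,,\qquad \alpha_1\wedge\zeta_2\sim 0\,,\qquad \alpha_1\wedge\zeta_1\sim\alpha_2\wedge\zeta_2\,.
\]
Since $[T_{a,z}]$ is the image of $\sum_{i,j}a_iz_j\,\alpha_i\wedge\zeta_j$, the second claim follows.
\end{proof}

\subsection{Coverings with maps of small degree}

\begin{lemma}\label{L:central}
Let $F\colon X_\Lambda\to S^n$ be a compactly supported continuous map with $d=\deg(F;x)\neq0$. Then $\zeta_1^{d^2}\in\Lambda$.
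\end{lemma}

\begin{proof}
The coordinates $(a,B)$ define an epimorphism $\pi\to\ZZ^5$. Let $A\subset\ZZ^5$ be the image of $\Lambda$. We claim that $m$ divides $d$ whenever $\ZZ^5/A$ surjects onto $\ZZ/m$, with $m\geq1$.

Let $\lambda\colon\pi\to\ZZ/m$ be the resulting epimorphism, and let $\rho'\colon X'\to X$ be the regular $m$-fold covering defined by its kernel. Since $\Lambda\subset\ker\lambda$, the transfer factors through $X'$. So $d=\langle\rho'_!\beta,x\rangle$ for some $\beta\in H^n(X';\ZZ)$.

The homomorphism $a\mapsto\lambda(a,0,0)$ lifts to a homomorphism $\ZZ^2\to\ZZ$, and therefore vanishes on some primitive vector $a$. Choose $z\in\ZZ^2$ with $\langle a,z\rangle=1$. By Lemma~\ref{L:tori}, the torus $T_{a,z}\times T^{n-2}$ represents $x$. Its fundamental group is mapped into $\ker\lambda$, so it has $m$ lifts $T_1,\dots,T_m$ to $X'$, and
\[
 d\ =\ \sum_{i=1}^m\langle\beta,[T_i]\rangle\,.
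\]
By Nomizu's theorem~\cite{No}, every real cohomology class of the nilmanifold $X'$ is represented by a left invariant form. Thus, over $\RR$, the class $\beta$ is pulled back from $X$. It follows that the $m$ integers $\langle\beta,[T_i]\rangle$ are equal. This proves the claim.

As $d\neq0$, the group $\ZZ^5/A$ is finite and its exponent divides $d$. Hence $\Lambda$ contains elements with $(a,B)=(0,dE_{11})$ and with $(a,B)=(de_1,0)$. By~\eqref{E:commutator}, their commutator is $\zeta_1^{d^2}$.
\end{proof}

\begin{lemma}\label{L:lower}
If $F\colon X_\Lambda\to S^n$ is smooth and $\delta$-admissible, and if $d=\deg(F;x)\neq0$, then $4|d|\delta\geq1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:central}, multiplication by the central elements $(0,0,te_1)$ defines a locally free action of the circle $\RR/d^2\ZZ$ on $X_\Lambda$. For $0\leq t\leq d^2$, the element $(0,0,te_1)$ is the commutator of $(0,\sqrt t\,E_{11},0)$ and $(\sqrt t\,e_1,0,0)$. So it moves every point by at most $4\sqrt t\leq4|d|$.

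Suppose that $4|d|\delta<1$, and let $\bar F\colon X_\Lambda\to\RR^{n+1}$ be the average of $F$ over the circle. Then $|\bar F-F|<1$. Normalizing the segment from $F$ to $\bar F$ gives a compactly supported homotopy from $F$ to the smooth invariant map $F'=\bar F/|\bar F|$. The preimage in $X_\Lambda$ of the torus $T_{e_1,e_1}\times T^{n-2}$ is a union of orbits. Hence $F'$ has rank less than $n$ on it. This gives $d=\deg(F';x)=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{T:nilpotent}}
Let $M$ be the manifold which Lemma~\ref{L:surgery} associates with $\pi$ and $x$. By Lemma~\ref{L:lower} and Corollary~\ref{C:transfer}(a), for small $\epsilon$ every nonzero element of $D_\epsilon(M)$ has absolute value at least $c/\epsilon$.

It remains to construct contracting maps. By Lemma~\ref{L:tori}, some class in $H^3(Y\times S^1;\ZZ)$ is nonzero on $\tau\times[S^1]$. By a theorem of Serre~\cite{Se}, every integral cohomology class of odd degree $i$ on a finite complex has a nonzero multiple which is induced by a map to $S^i$. We obtain a map $Y\times S^1\to S^3$ which is nonzero on $\tau\times[S^1]$. Take its product with the identity of $T^{n-3}$, and compose with a map $S^3\times T^{n-3}\to S^n$ of degree one. After smoothing, this gives
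\[
 \Phi\colon X\longrightarrow S^n\,,\qquad d_0:=\langle\Phi^*\omega,x\rangle\neq0\,.
\]

For an integer $k\geq1$, consider the automorphism
\[
 \Delta_k(a,B,z,w)\ =\ (ka,\,kB,\,k^2z,\,kw)
\]
of $G\times\RR^{n-2}$. The subgroup $\Lambda_k=\Delta_k(\pi)$ has index $k^2\cdot k^3\cdot k^4\cdot k^{n-2}=k^{n+7}$ in $\pi$. The automorphism induces a diffeomorphism $\bar\Delta_k\colon X\to X_{\Lambda_k}$ whose inverse is $(1/k)$-Lipschitz. So $F_k=\Phi\circ\bar\Delta_k^{-1}$ is $(\Lip(\Phi)/k)$-admissible.

The map $\mu=\rho\circ\bar\Delta_k\colon X\to X$ is a covering with $k^{n+7}$ sheets, and $\mu_*x=k^{n+1}x$. Since $\mu_!\mu^*=k^{n+7}$, the endomorphism $\mu^*$ of $H^n(X;\RR)$ is injective, and hence bijective. Write $\Phi^*\omega=\mu^*\beta$. Then $d_0=k^{n+1}\langle\beta,x\rangle$, and
\[
 \deg(F_k;x)\ =\ \langle\mu_!\Phi^*\omega,x\rangle\ =\ k^{n+7}\langle\beta,x\rangle\ =\ k^6d_0\,.
\]
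By Corollary~\ref{C:transfer}(b), there is a constant $C'$ such that, for small $\epsilon$ and $k=\lceil C'/\epsilon\rceil$, the finite covering $M_{\Lambda_k}$ has an $\epsilon$-admissible map of degree $k^6d_0$. Thus $M$ is enlargeable and $d_\epsilon(M)\leq C\epsilon^{-6}$.
\hfill$\square$

\section{\bf Exponential degrees on universal coverings}\label{S:exponential}
In this last section we establish Theorem~\ref{T:exponential}. The fundamental class will again be represented by a torus. Its preimage consists of infinitely many copies of $\RR^n$, and near every point exponentially many of them run close to each other.

\subsection{An affine group}
Since $p\geq n$, we can choose distinct monic polynomials $q_1,\dots,q_n\in\FF_p[t]$ of degree one. For $v\in\ZZ^n$, write $q^v=q_1^{v_1}\cdots q_n^{v_n}$. Define
\[
 R=\FF_p[t,q_1^{-1},\dots,q_n^{-1}]\,,\qquad \pi=R\rtimes\ZZ^n\,,
\]
with the product
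\[
 (r,v)(r',v')\ =\ (r+q^vr',\,v+v')\,.
\]
Groups of this type go back to Baumslag~\cite{Ba}. The group $\pi$ is finitely presented for $n\geq2$; see Bartholdi, Neuhauser and Woess~\cite{BNW}. The monomials $q^v$ span $R$ over $\FF_p$. So $\pi$ is generated by $(\pm1,0)$ and the elements $(0,\pm e_i)$, and we use this generating set.

Let $R_j\subset R$ be the additive group of polynomials of degree less than $j$. It has $p^j$ elements. Expanding $s\in R_j$ in powers of $q_1$ shows that $(s,0)$ has word length at most $(p-1)j+2j$. Since $(r,v)(s,0)=(r+q^vs,v)$, every $(\{1\},\delta)$-map $h$ satisfies
\begin{equation}\label{E:close}
 |h(r,v)-h(r',v)|\ \leq\ (p+1)j\delta\qquad\text{whenever } r-r'\in q^vR_j\,.
\end{equation}

The inclusion $\ZZ^n\subset\pi$ defines a principal $\pi$-bundle over $T=T^n$. Its total space is $R\times\RR^n$, with the action $(r,v)(r',y)=(r+q^vr',v+y)$. Fix a $\ZZ^n$-invariant triangulation of $\RR^n$ with vertex set $\ZZ^n$ which subdivides the unit cubes. For $\varphi$ we take the piecewise linear hat function of the vertex $(0,0)$. On each sheet $\{r\}\times\RR^n$, the map $H$ in~\eqref{E:interpolation} is then the piecewise linear extension of $v\mapsto h(r,v)$.

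\begin{lemma}\label{L:exp-upper}
There is a constant $C_1$ such that, for every large integer $b$, there is a $(\{1\},C_1/b)$-map $h$ with $\deg(h_T;[T])=p^b$.
\end{lemma}

\begin{proof}
Let $\psi\colon\RR^n\to S^n$ be a Lipschitz map of degree one which equals $*$ outside the open simplex $\Delta=\{y: y_i>0,\ \sum_iy_i<1\}$. Put $C_1=\Lip(\psi)$ and
\[
 h(r,v)\ =\ \begin{cases}\psi(v/b)&\text{if } r\in R_b\,,\\ *&\text{otherwise.}\end{cases}
\]
This map equals $*$ outside a finite set. Right multiplication by $(0,\pm e_i)$ changes its value by at most $C_1/b$.

Right multiplication by $(\pm1,0)$ replaces $r$ by $r\pm q^v$, and this does not change the value at all. Indeed, if $v/b\notin\Delta$, then both values are $*$. If $v/b\in\Delta$, then $q^v$ is a polynomial of degree less than $b$, so $r\in R_b$ if and only if $r\pm q^v\in R_b$.

On the sheets with $r\notin R_b$, the map $h_T$ is constant. On each of the remaining $p^b$ sheets, it differs from $y\mapsto\psi(y/b)$ by $O(1/b)$. So it has degree one there when $b$ is large.
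\end{proof}

\begin{lemma}\label{L:exp-lower}
Let $h$ be a $(\{1\},\delta)$-map with $\delta$ small, and let $j\geq n$ be an integer with $(p+1)j\delta\leq1/4$. Then $\deg(h_T;[T])$ is divisible by $p^{j-n}$.
\end{lemma}

\begin{proof}
For each $v\in\ZZ^n$, choose a representative in each coset of $q^vR_j$ in $R$. Put $h'(r,v)=h(\hat r,v)$, where $\hat r$ is the representative of $r+q^vR_j$. The cosets are finite, so $h'$ equals $*$ outside a finite set. Let $H'$ be the piecewise linear extension of $h'$.

By~\eqref{E:close}, we have $|H'-H|\leq1/4$, while $|H|\geq1/2$. Hence there is a compactly supported homotopy from $h_T$ to $F'=H'/|H'|$. By Sard's theorem, we can choose a point $y_0\neq*$ whose preimages under $F'$ are regular points in the interiors of $n$-simplices. The degree is the signed count of these finitely many preimages.

Let $\sigma$ be an $n$-simplex of $\RR^n$. It lies in a unit cube, so there is $w\in\ZZ^n$ with $w-v\in\{0,1\}^n$ for all vertices $v$ of $\sigma$. Then $q^{w-v}$ is a polynomial of degree at most $n$. Therefore the group
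\[
 K_\sigma\ :=\ q^wR_{j-n}
\]
is contained in $q^vR_j$ for all these $v$. It follows that the restriction of $F'$ to $\{r\}\times\sigma$ depends only on the coset $r+K_\sigma$. So $K_\sigma$ acts freely on the preimages of $y_0$ in $R\times\sigma$ and preserves their signs. Since $K_\sigma$ has $p^{j-n}$ elements, the contribution of each $\sigma$ is divisible by $p^{j-n}$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:exponential}}
Let $M$ be the manifold which Lemma~\ref{L:surgery} associates with $\pi$ and the image of $[T]$ in $H_n(B\pi;\ZZ)$. By Lemma~\ref{L:invariance}, we have $\deg(h_M)=\deg(h_T;[T])$ for every $(\{1\},\delta)$-map $h$ with $\delta$ small.

Let $\epsilon$ be small. Lemma~\ref{L:exp-upper} and Lemma~\ref{L:interpolation}(a) give a constant $C_2$ such that
\[
 p^{\lceil C_2/\epsilon\rceil}\ \in\ \widetilde D_\epsilon(M)\,.
\]
Conversely, by Lemma~\ref{L:interpolation}(b), each element of $\widetilde D_\epsilon(M)$ is the degree of $h_M$ for some $(\{1\},C_3\epsilon)$-map $h$, where $C_3$ is a constant. With $c_1=1/(4(p+1)C_3)$, Lemma~\ref{L:exp-lower} yields
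\[
 \widetilde D_\epsilon(M)\ \subset\ p^{\lfloor c_1/\epsilon\rfloor-n}\,\ZZ\,.
\]
By Remark~\ref{R:subgroup}, the set $\widetilde D_\epsilon(M)$ is a subgroup of $\ZZ$. It contains a power of $p$, so it is generated by a power $p^{m(\epsilon)}$. The two displayed formulas give
\[
 \lfloor c_1/\epsilon\rfloor-n\ \leq\ m(\epsilon)\ \leq\ \lceil C_2/\epsilon\rceil\,,
\]
which implies the required bounds for small $\epsilon$.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{BBCG} A.~Bahri, M.~Bendersky, F.~R.~Cohen, and S.~Gitler, \emph{The polyhedral product functor: a method of decomposition for moment-angle complexes, arrangements and related spaces}, Adv. Math. \textbf{225} (2010), 1634--1668.

\bibitem{BNW} L.~Bartholdi, M.~Neuhauser, and W.~Woess, \emph{Horocyclic products of trees}, J. Eur. Math. Soc. \textbf{10} (2008), 771--816.

\bibitem{Ba} G.~Baumslag, \emph{A finitely presented metabelian group with a free abelian derived group of infinite rank}, Proc. Amer. Math. Soc. \textbf{35} (1972), 61--62.

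\bibitem{BH} M.~Brunnbauer and B.~Hanke, \emph{Large and small group homology}, J. Topol. \textbf{3} (2010), 463--486.

\bibitem{Da} M.~W.~Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem{Dr} A.~Dranishnikov, \emph{On manifolds with macroscopically large and small universal covers}, preprint (2026), arXiv:2612.41366.

\bibitem{DFW} A.~Dranishnikov, S.~Ferry, and S.~Weinberger, \emph{Large Riemannian manifolds which are flexible}, Ann. of Math. (2) \textbf{157} (2003), 919--938.

\bibitem{GL80} M.~Gromov and H.~B.~Lawson, Jr., \emph{Spin and scalar curvature in the presence of a fundamental group. I}, Ann. of Math. (2) \textbf{111} (1980), 209--230.

\bibitem{GL83} M.~Gromov and H.~B.~Lawson, Jr., \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{58} (1983), 83--196.

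\bibitem{KP} D.~S.~Kahn and S.~B.~Priddy, \emph{Applications of the transfer to stable homotopy theory}, Bull. Amer. Math. Soc. \textbf{78} (1972), 981--987.

\bibitem{Ma} M.~Marcinkowski, \emph{Gromov positive scalar curvature conjecture and rationally inessential macroscopically large manifolds}, J. Topol. \textbf{9} (2016), 105--116.

\bibitem{No} K.~Nomizu, \emph{On the cohomology of compact homogeneous spaces of nilpotent Lie groups}, Ann. of Math. (2) \textbf{59} (1954), 531--538.

\bibitem{Se} J.-P.~Serre, \emph{Groupes d'homotopie et classes de groupes ab\'eliens}, Ann. of Math. (2) \textbf{58} (1953), 258--294.

\bibitem{Su} T.~Sunada, \emph{Riemannian coverings and isospectral manifolds}, Ann. of Math. (2) \textbf{121} (1985), 169--186.

\bibitem{To} H.~Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Studies 49, Princeton University Press, 1962.

\end{thebibliography}

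\end{document}
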